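\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\begin{document}

\title{Theory of a heavy hole in one dimensional antiferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The motion of one hole in the non integrable $t-J$ chain is solved in the
scaling limit $t\ll J$. Hopping is a relevant operator at the two open ends
created by the hole, and at fixed momentum $p$ the problem reduces to a boundary
sine-Gordon model. This gives the holon band, which in zero field is a non
analytic function of $t\sin p$, and explicit momentum dependent edge exponents
in a magnetic field. For the $XY$ chain the band contains no free parameter.
For the Heisenberg chain the whole low energy line shape is obtained from a
Fredholm determinant. It joins the $\omega^{-5/8}$ law of a static vacancy to the
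$\omega^{-1/2}$ edge of a mobile hole, and the ratio of the two amplitudes is
found in closed form. At $p=0$ and $p=\pi$ the mobile hole keeps the static
exponent, so the edge exponent of an isotropic chain is not the same at all
momenta.
\end{abstract}
\maketitle

\section{Introduction}

An electron removed from a Mott insulating chain leaves a hole which must move
through the antiferromagnetic background. The simplest description of this
process is the $t-J$ model,
\begin{equation}
H=-t\sum_{x,\sigma}(c^\dagger_{x\sigma}c_{x+1\sigma}+{\rm h.c.})
+J\sum_x\left(S^x_xS^x_{x+1}+S^y_xS^y_{x+1}+\Delta S^z_xS^z_{x+1}\right)
-h\sum_xS^z_x ,
\label{model}
\end{equation}
with double occupancy excluded and $0\le\Delta\le1$. We call $|\Psi\rangle$ the
undoped ground state, $E_\Psi$ its energy and $\rho$ its density of down spins,
$0<\rho\le1/2$. The spin excitations form a Luttinger liquid with velocity $v$
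and parameter $1/2\le K\le1$. In zero field $K=\pi/[2(\pi-\arccos\Delta)]$.
The spectral function $A(p,\omega)$ is defined through the Green function in
imaginary time,
\begin{equation}
G(p,\tau)=\langle\Psi|c^\dagger_{p\sigma}e^{-\tau(H-E_\Psi)}c_{p\sigma}|\Psi\rangle
=\int d\omega\,A(p,\omega)\,e^{-\omega\tau}.
\end{equation}

Sorella and Parola \cite{sp} found that $A$ has edge singularities along the
holon band $\epsilon(p)$,
\begin{equation}
A(p,\omega)\propto[\omega-\epsilon(p)]^{2X-1},\qquad
X=K\delta^2+\frac{\gamma^2}{4K},
\label{spform}
\end{equation}
where $\delta$ and $\gamma$ are phase shifts of the spin liquid. For isotropic
chains they obtained $X=1/4$ at every momentum when $t\neq0$, and $X=3/16$ when
$t=0$. They computed the band and the phase shifts for $J\to0$ and in integrable
models. For other couplings their theory leaves the band, the phase shifts in a
field and the amplitude undetermined. It also does not say how the spectrum
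passes from one exponent to the other.

Later work has filled in part of this picture. Nonlinear Luttinger liquid theory
expresses the phase shifts through the threshold energy, which must be supplied
from elsewhere \cite{isg,essler}. Line shapes have been calculated for
$J\ll t$ \cite{penc,mfg}, for the inverse square model \cite{kato} and for the
weakly coupled Hubbard chain \cite{et}. Intermediate couplings have been studied
numerically \cite{brunner,qmc,gaowu}, and on the gapped Ising side the holon and
the spinon are known to bind \cite{smakov}. A jump of the exponent at zero hopping
also occurs for impurities in a Fermi gas \cite{castella}. To our knowledge,
neither the band nor the line shape of the gapless chain has been obtained for
$t\ll J$.

Here we solve this limit, using two existing ideas. A heavy particle hopping in a
metal is a dissipative system with a renormalized bandwidth
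\cite{kondo,schmid,cnf}, and an open spin chain is a boundary conformal field
theory \cite{ea}. The new ingredient is that the hole can hop by exchanging
either an up or a down spin. In zero field the two amplitudes interfere, and the
momentum of the hole becomes the coupling constant of an integrable boundary
theory.

Section \ref{effsec} gives the lattice Hamiltonian in a suitable form and
Section \ref{fieldsec} reduces it to that theory. Section \ref{bandsec} derives
the band and the exponents for any anisotropy and field, and Section \ref{xysec}
computes the one remaining constant for the $XY$ chain in zero field. Our main
result, derived in Section \ref{shapesec}, is the Green function of the isotropic
chain for $t\ll J$ and $\tau\gg1/J$:
\begin{equation}
G(p,\tau)=C\,\tau^{-3/8}e^{-\epsilon(p)\tau}F(\kappa\tau),\qquad
\kappa=16\pi z^2\,\frac{t^2}{v}\sin^2p .
\label{main}
\end{equation}
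The constants $C$ and $z$ are properties of the chain with $t=0$. The function
$F$ is universal and is given explicitly by Eq.~(\ref{fred}). It obeys $F(0)=1$
and $F(x)\simeq Bx^{-1/8}$ at large $x$, with
\begin{equation}
B=2^{-1/12}\exp\left[\frac32\zeta'(-1)-\frac{7\zeta(3)}{16\pi^2}\right]\approx0.698 .
\label{bconst}
\end{equation}
Section \ref{zerosec} treats the momenta at which $\kappa$ vanishes, and
Section \ref{endsec} collects the conclusions.

The passage from the lattice to the continuum rests on the Luttinger liquid
description of the spin chain, as does Ref.~\cite{sp}. It is a renormalization
group derivation and not a mathematical theorem about Eq.~(\ref{model}).
The continuum problem is then treated without approximation. All decimal numbers
are evaluations of closed formulas.

\section{The effective hole Hamiltonian}
\label{effsec}

A vacancy cuts the system into a left and a right half chain, whose spin
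Hamiltonian we call $H_0$. Let $a^\dagger_{L\sigma}$ append a site with spin
$\sigma$ to the open end of the left chain. Its adjoint removes the end site if
that site has spin $\sigma$, and gives zero otherwise. The operators $a_{R\sigma}$
are defined in the same way. A step of the hole to the right carries one spin
from the right chain to the left chain, with amplitude $+t$ in the basis obtained
by applying $c_{x\sigma}$ to spin configurations. In the frame of the hole, and at
momentum $p$, the Hamiltonian is therefore \cite{sp}
\begin{equation}
H_p=H_0+t\left(e^{ip}T+e^{-ip}T^\dagger\right),\qquad
T=\sum_\sigma a^\dagger_{L\sigma}a_{R\sigma}.
\label{hp}
\end{equation}

We now multiply each configuration by $(-1)^{\sum x}$, where the sum runs over
the positions of the down spins in the laboratory frame. After this Marshall
transformation the off diagonal elements of the exchange term are negative.
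The state $|\Psi\rangle$, and the lowest state of an open chain of any length and
magnetization, then have positive amplitudes. A down spin which crosses the hole
changes sublattice, so that
\begin{equation}
T=a^\dagger_{L\uparrow}a_{R\uparrow}-a^\dagger_{L\downarrow}a_{R\downarrow}.
\label{string}
\end{equation}
The minus sign is the phase string of Ref.~\cite{zhu}. The transformation also
sends $c_{x\downarrow}$ to $(-1)^xc_{x\downarrow}$. We write all formulas for the
removal of an up spin; for a down spin $p$ is replaced by $p+\pi$.

\section{Field theoretical analysis}
\label{fieldsec}

\subsection{Hopping as a boundary operator}

An open chain of $N$ sites with $N_\downarrow$ down spins has low lying levels
$(\pi v/N)(Q^2/2K+n)$, up to a common shift, where $n=0,1,\dots$ and
$Q=N_\downarrow-\rho N+{\rm const}$ \cite{ea}. The phase $\vartheta$ conjugate to
$Q$ is a Gaussian field with a free boundary condition at the open end. There
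\begin{equation}
\langle e^{i\beta\vartheta(s)}e^{-i\beta\vartheta(0)}\rangle=|vs|^{-\beta^2/K}.
\end{equation}
Appending a site leaves the end open. It changes $Q$ by $-\rho$ for an up spin
and by $1-\rho$ for a down spin. The leading term of $a^\dagger_\sigma$ is the
operator of lowest dimension with this charge:
\begin{equation}
a^\dagger_\uparrow\simeq\sqrt{z_\uparrow}\,e^{-i\rho\vartheta},\qquad
a^\dagger_\downarrow\simeq\sqrt{z_\downarrow}\,e^{i(1-\rho)\vartheta}.
\label{vertex}
\end{equation}
Matrix elements of $a^\dagger_\sigma$ between lowest states are positive for every
$Q$, by Section \ref{effsec}. The amplitudes are therefore positive and there are
no sign factors depending on $Q$. In zero field $z_\uparrow=z_\downarrow=z$, and
$z$ is fixed by the overlap of normalized ground states of open chains with $N$
(even) and $N+1$ sites,
\begin{equation}
\langle N+1|a^\dagger_\sigma|N\rangle\simeq\sqrt z\,(\pi/N)^{1/8K}.
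\label{zdef}
\end{equation}

Let $\theta=\vartheta_L-\vartheta_R$ be the phase difference across the hole.
The operator $e^{i\beta\theta}$ has dimension $\beta^2/K$. By
Eqs.~(\ref{string}) and (\ref{vertex}) the hopping term becomes
\begin{equation}
V=2t\left\{z_\uparrow\cos(p-\rho\theta)-z_\downarrow\cos[p+(1-\rho)\theta]\right\}.
\label{vgen}
\end{equation}
At $\rho=1/2$ the two terms combine into
\begin{equation}
V=4tz\,\sin p\;\sin(\theta/2).
\label{vzero}
\end{equation}
For $\rho<1/2$ the first term of Eq.~(\ref{vgen}) has the smaller dimension and
dominates. In both cases the leading perturbation is
$V=\lambda\cos(\beta\theta+\chi)$, which defines a boundary sine-Gordon model.
We normalize the exponentials to have correlator $|s|^{-2g}$, with $g=\beta^2/K$.
Then
\begin{equation}
\begin{array}{lllll}
\rho=1/2:\quad&\beta=1/2,\quad&\chi=-\pi/2,\quad&g=1/4K,\quad&\lambda=4tz\,v^{-g}\sin p,\\[2pt]
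\rho<1/2:&\beta=-\rho,&\chi=p,&g=\rho^2/K,&\lambda=2tz_\uparrow v^{-g}.
\end{array}
\label{table}
\end{equation}
Since $g\le1/2$, hopping is always relevant. It generates the energy scale
\begin{equation}
M=|\lambda|^{1/(1-g)}\ll J .
\end{equation}
The scaling limit is $t/J\to0$ with $M\tau$ fixed.

Three kinds of terms have been omitted. First, the corrections to
Eq.~(\ref{vertex}) have higher dimension. They include the displacement of the
open ends: in a time $1/M$ the hole moves a few sites, while the spin waves
involved have wavelength $v/M$. Second, two hops within a time $1/J$ generate
operators with coefficients of order $t^2/J$. If such an operator has dimension
$\eta\ge0$, its effect relative to $M$ is $(M/J)^{1-2g+\eta}$. This vanishes
except for $g=1/2$ and $\eta=0$, which is an additive shift of the energy. Third,
there are irrelevant bulk operators. Their effect vanishes as a power of $M/J$,
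except for the marginal operator of the isotropic chain, which is treated in
Section \ref{logsec}.

\subsection{The hole Green function}

We expand $G$ in powers of $t$. Each term is a partition function of the spin
chain in the $(x,s)$ plane, cut along the world line of the hole. On the scale
$v/M$ this line is the segment $x=0$, $0<s<\tau$. Folding the plane about $x=0$
gives two independent fields, $\vartheta(-x)\pm\vartheta(x)$.

The sum has a free boundary condition at all times. It carries the spin of the
removed electron and does not appear in $V$. The difference $\theta$ is free on
the cut and is pinned outside it, where the chain is intact. The pinned value is
zero. Indeed, a value $2\pi m$ would multiply a history with displacement $x$ by
$e^{-2\pi i\rho mx}$, whereas all weights are positive once the explicit factors
in Eqs.~(\ref{hp}) and (\ref{string}) are taken out. Hence
\begin{equation}
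G(p,\tau)=G_s(\tau)\,{\cal L}(\tau),\qquad
{\cal L}(\tau)=\Big\langle\exp\Big[-\int_0^\tau V(s)\,ds\Big]\Big\rangle .
\label{factor}
\end{equation}
Here $G_s$ is the Green function of the static vacancy \cite{sp,al},
\begin{equation}
G_s(\tau)=C\,\tau^{-2X_s}e^{-\epsilon_s\tau},\qquad
X_s=\frac{\gamma^2}{4K}+\frac1{16}.
\label{static}
\end{equation}
The first term of $X_s$ comes from the sum of the fields, with $\gamma=1/2$ in
zero field. The second is the dimension of the operator which changes $\theta$
from pinned to free.

To evaluate ${\cal L}$ we use the variable $u=\sqrt{s/(\tau-s)}$. It maps the half
plane onto a quadrant with one free side and one pinned side. The method of images
gives
\begin{equation}
\langle\theta(s)\theta(s')\rangle=\frac2K\ln\left|\frac{u+u'}{u-u'}\right| .
\end{equation}
At short distance $|u-u'|/(u+u')\simeq|s-s'|/r(s)$, with $r(s)=4s(\tau-s)/\tau$.
Therefore
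\begin{equation}
{\cal L}(\tau)=\sum_{n\ge0}\Big(-\frac\lambda2\Big)^n
\int\limits_{0<s_1<\dots<s_n<\tau}\!\!d^ns\sum_{e_i=\pm1}e^{i\chi\sum e_i}
\prod_ir(s_i)^{-g}\prod_{i<j}\left(\frac{u_j-u_i}{u_j+u_i}\right)^{2ge_ie_j}.
\label{gas}
\end{equation}
For even $n$, Schur's Pfaffian identity applied to the variables $e_iu_i$ reads
\begin{equation}
\prod_{i<j}\left(\frac{u_j-u_i}{u_j+u_i}\right)^{e_ie_j}
={\rm Pf}\left[\left(\frac{u_j-u_i}{u_j+u_i}\right)^{e_ie_j}\right]_{i<j}.
\label{schur}
\end{equation}
Odd $n$ is covered by adding a point $u_0=0$. If $g<1/2$, the power $2g$ of the
Pfaffian is at most the sum over pairings of the powers $2g$ of the absolute
values of its terms. The integral over each pair is finite. The $n$th term of
Eq.~(\ref{gas}) is thus bounded by
$({\rm const}\,|\lambda|\tau^{1-g})^n\,n!!/n!$. The series converges for all
$\tau$, and it determines the Green function throughout the scaling regime.
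The case $g=1/2$ is summed in Section \ref{shapesec}.

\section{The holon band and the critical exponents}
\label{bandsec}

We need two known properties of the boundary sine-Gordon model. For $g<1/2$ its
ground state energy is \cite{fls,flzz}
\begin{equation}
E_B=-\frac1{2\pi^{3/2}}\,\Gamma\!\Big(\frac g{2-2g}\Big)\,
\Gamma\!\Big(\frac{1-2g}{2-2g}\Big)
\left[\frac{\pi|\lambda|}{\Gamma(g)}\right]^{1/(1-g)} .
\label{eb}
\end{equation}
At energies below $M$ the field is pinned at a minimum $\theta_*$ of $V$
\cite{schmid,kf}. For $M\tau\gg1$ the boundary value of $\theta$ therefore jumps
between $0$ and $\theta_*$ at the two ends of the cut. The action of $\theta$ is
$(K/4\pi)\int(\nabla\theta)^2$, so each jump is an operator of dimension
$K(\theta_*/2\pi)^2$. It replaces the $1/16$ in Eq.~(\ref{static}), and each
minimum contributes
\begin{equation}
G\propto C\,M^{2X_s-2X}\,\tau^{-2X}e^{-(\epsilon_s+E_B)\tau},\qquad
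X=K\Big(\frac{\theta_*}{2\pi}\Big)^2+\frac{\gamma^2}{4K}.
\label{infrared}
\end{equation}
This has the form (\ref{spform}), with the phase shift identified as
$\delta=\theta_*/2\pi$.

\subsection{Zero magnetic field}

For $\Delta<1$ the band is $\epsilon(p)=\epsilon_s+E_B$, with $g$ and $\lambda$
taken from the first line of Eq.~(\ref{table}). Its form is
\begin{equation}
\epsilon(p)-\epsilon_s\propto-J\left|\frac{t\sin p}J\right|^{4K/(4K-1)}.
\label{band}
\end{equation}
The bandwidth is a fractional power of $t$, and the band is not analytic at its
maxima $p=0,\pi$. The minimum of $V$ closest to zero is
$\theta_*=-\pi\,{\rm sgn}(\sin p)$. Thus $|\delta|=\gamma=1/2$, which agrees with
the values found in Ref.~\cite{sp} for the $XY$ and isotropic chains. The edge
amplitude is proportional to $M^{1/8-K/2}$, and the edge law holds only for
$\omega-\epsilon\ll M$. For $M\ll\omega-\epsilon\ll J$ the spectrum has the
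static exponent.

\subsection{Finite magnetic field}

The dominant term of Eq.~(\ref{vgen}) has minima at
\begin{equation}
\theta_n=\frac{p+(2n-1)\pi}\rho ,\qquad n\ {\rm integer}.
\end{equation}
Its energy $E_B$ does not depend on $p$. The dispersion comes from the second
term, taken to first order. Since $p+(1-\rho)\theta_n=\theta_n-(2n-1)\pi$, we find
\begin{align}
\epsilon_n(p)&=\epsilon_s+E_B+W\cos\frac{p+(2n-1)\pi}\rho ,\label{bandh}\\
X_n(p)&=\frac{K\,[\,p+(2n-1)\pi\,]^2}{4\pi^2\rho^2}+\frac{\gamma^2}{4K}.
\label{exph}
\end{align}
Here $W=2tz_\downarrow\langle\cos[(1-\rho)(\theta-\theta_n)]\rangle$. By scaling,
$W\propto t\,(M/J)^{(1-\rho)^2/K}$, which is much smaller than $M$. (A closed form
for this expectation value was conjectured in Ref.~\cite{flzz}; we do not need
it.) Tunneling between minima has dimension $1/g>2$, so the widths of the higher
branches are negligible compared with $W$.

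The momentum dependence of the exponent is thus explicit, although the model is
not integrable. The constant $\gamma$ is that of the static vacancy. For the $XY$
chain, where $K=1$ and $Q=N_\downarrow+1/2-\rho(N+1)$, it equals $\pm1/2$ in any
field. At the bottom of the band $\delta=1/2$ modulo integers, as found in the
integrable models \cite{sp}. A quadratic law of this type is also known for an
impenetrable impurity in the continuum \cite{zcg,lam09}.

\section{The band of the XY chain}
\label{xysec}

For $\Delta=h=0$ we can test Eq.~(\ref{zdef}) on the lattice and compute $z$.
The down spins are free fermions. In units of $J/2$, the one particle levels of
the open chains with $N$ and $N+1$ sites are $\pm k_j$, and $0,\pm\omega_j$,
respectively, where
\begin{equation}
k_j=2\sin\frac{\pi(j-1/2)}{N+1},\qquad \omega_j=2\sin\frac{\pi j}{N+2},\qquad
j=1,\dots,N/2 .
\label{xylevels}
\end{equation}
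The overlap (\ref{zdef}) is a Cauchy determinant. It is evaluated in
Appendices \ref{overapp} and \ref{asymapp}, with the result
\begin{equation}
\langle N+1|a^\dagger_\uparrow|N\rangle\simeq\sqrt z\,\Big(\frac\pi N\Big)^{1/8},
\qquad
z=2^{1/3}\exp\left[3\zeta'(-1)-\frac{7\zeta(3)}{4\pi^2}\right]\approx0.620 .
\label{zxy}
\end{equation}
The power of $N$ is the one required by Eq.~(\ref{vertex}). Inserting $g=1/4$ and
$v=J$ in Eq.~(\ref{eb}) gives
\begin{equation}
\epsilon(p)-\epsilon_s\simeq
-\frac{\Gamma(\frac16)\Gamma(\frac13)}{2\pi^{3/2}}
\left[\frac{4\pi z}{\Gamma(\frac14)}\right]^{4/3}
J\left|\frac{t\sin p}J\right|^{4/3}
\approx-3.71\,J\left|\frac{t\sin p}J\right|^{4/3},
\label{bandxy}
\end{equation}
with corrections of order $t^2/J$. The exponent of the spectral function crosses
over from $X_s=1/8$ to $X=5/16$.

\section{The line shape of the Heisenberg chain}
\label{shapesec}

\subsection{Reduction to free fermions}

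At the isotropic point $K=g=1/2$ and $V=\lambda\sin(\theta/2)$. The odd terms of
Eq.~(\ref{gas}) vanish. In the even terms the Pfaffian (\ref{schur}) appears to
the first power, so the sum over the signs can be done pair by pair. For $s<s'$
each pair gives
\begin{equation}
\frac{\lambda^2}{2\sqrt{r(s)r(s')}}\left[\frac{u'+u}{u'-u}-\frac{u'-u}{u'+u}\right]
=\frac{\lambda^2}{2(s'-s)} .
\end{equation}
All dependence on the ends of the cut has cancelled. With $\kappa=\pi\lambda^2$,
which is the scale defined in Eq.~(\ref{main}), we obtain
\begin{equation}
{\cal L}(\tau)=\sum_{m\ge0}\Big(\frac\kappa{2\pi}\Big)^m
\int\limits_{0<s_1<\dots<s_{2m}<\tau}\!\!d^{2m}s\;{\rm Pf}\Big[\frac1{s_j-s_i}\Big].
\label{pfaff}
\end{equation}
This is the return amplitude of a critical Ising chain after a boundary field is
switched on. Its exponent $1/8$ is known, and so is its form factor expansion,
which is infrared divergent term by term \cite{ls,vasseur}. The same problem
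arises for a static scatterer at $K=1/2$ \cite{keg}. We need a convergent and
normalized expression, so we derive one directly.

By Wick's theorem, Eq.~(\ref{pfaff}) is the perturbation series of
$\langle0|e^{-\tau H_F}|0\rangle$ for the fermion Hamiltonian
\begin{equation}
H_F=\sum_{j=1}^{\cal N}\left[k_j\psi^\dagger_j\psi_j+b_j(\psi_j+\psi_j^\dagger)\right],
\qquad k_j=(j-\tfrac12)d,\qquad b_j^2=\frac{\kappa d}{2\pi}.
\label{hf}
\end{equation}
Indeed $\sum_jb_j^2e^{-k_js}\to\kappa/2\pi s$ when the level spacing $d$ tends to
zero and the cutoff $\Lambda={\cal N}d\sim J$ is large. This model is solved in
Appendix \ref{overapp}. By Eq.~(\ref{e0app}) its ground state energy is
\begin{equation}
E_0=-\int_0^\infty\frac{dq}{2\pi}\ln\Big[1+\frac{2\kappa}{\pi q}\arctan\frac\Lambda q\Big]
\simeq-\frac\kappa{2\pi}\Big(\ln\frac\Lambda\kappa+1\Big).
\label{e0}
\end{equation}
The band is therefore
\begin{equation}
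\epsilon(p)=\epsilon_s-\frac\kappa{2\pi}\ln\frac J\kappa+O(t^2/J).
\label{bandiso}
\end{equation}

\subsection{The scaling function}

All dependence on the cutoff is contained in $E_0$. We define
$F(\kappa\tau)=e^{E_0\tau}{\cal L}(\tau)$, and Eq.~(\ref{factor}) becomes
Eq.~(\ref{main}).

The term $m=1$ of Eq.~(\ref{pfaff}) equals
$(\kappa\tau/2\pi)(\ln\Lambda\tau+\gamma_E-1)$, where $\gamma_E$ is Euler's
constant. The higher connected terms are finite, and hence proportional to
$(\kappa\tau)^m$. Together with Eq.~(\ref{e0}) this gives
\begin{equation}
\ln F(x)=\frac x{2\pi}(\ln x+\gamma_E-2)+O(x^2).
\label{smallx}
\end{equation}

For arbitrary $x$, Appendix \ref{contapp} shows that
\begin{equation}
F(x)=B\,x^{-1/8}\,\det\left[1+(1+{\cal C})^{-1}{\cal D}_x\right].
\label{fred}
\end{equation}
The constant $B$ is given by Eq.~(\ref{bconst}). The two operators act on
$L^2(0,\infty)$ and have kernels
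\begin{align}
{\cal C}(\nu,\nu')&=\frac1{\pi(\nu+\nu'+1)},\qquad
{\cal D}_x(\nu,\nu')=\int_0^\infty\frac{dk}\pi\,[R(k/x)-1]\,e^{-k(\nu+\nu'+1)},
\label{kernels}\\
R(y)&=\frac1{\sqrt{1+y^2}}\exp\left[-\frac2\pi\int_0^y\frac{\ln q}{1+q^2}\,dq\right].
\label{rdef}
\end{align}
The operator ${\cal C}$ is positive, so $(1+{\cal C})^{-1}$ is bounded. The trace
norm of ${\cal D}_x$ is at most $\int dk\,|R(k/x)-1|e^{-k}/2\pi k$, which is finite
and tends to zero as $x\to\infty$. The determinant is thus well defined and tends
to one. Its first correction, also derived in Appendix \ref{contapp}, is
\begin{equation}
F(x)=B\,x^{-1/8}\left[1+\frac{\ln x}{4\pi x}+O(1/x)\right].
\label{largex}
\end{equation}

The spectral function follows by Laplace inversion:
\begin{equation}
A(p,\omega)=C\,\kappa^{-5/8}\,\Phi\Big(\frac{\omega-\epsilon(p)}\kappa\Big),\qquad
\Phi(y)=\int\frac{dx}{2\pi i}\,e^{xy}\,x^{-3/8}F(x).
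\label{shape}
\end{equation}
The function $R$ is analytic in the right half plane. If the contour in
Eq.~(\ref{kernels}) is rotated to $\arg k=\frac12\arg x$, then $F$ and its
asymptotic form (\ref{largex}) extend to $|\arg x|<\pi$. The contour in
Eq.~(\ref{shape}) can therefore be bent into the left half plane, where the
integral converges exponentially. It follows that $\Phi$ is analytic for all
$y>0$, and that Eqs.~(\ref{largex}) and (\ref{smallx}) can be inverted term by
term:
\begin{align}
\Phi(y)&=\frac B{\sqrt{\pi y}}\left[1+\frac y{2\pi}\ln\frac1y+O(y)\right],
&&y\to0,\label{edge}\\
\Phi(y)&=\frac{y^{-5/8}}{\Gamma(3/8)}\left[1+\frac{5\ln y}{16\pi y}+O(1/y)\right],
&&y\to\infty .\label{tail}
\end{align}

The two limits have $X=1/4$ and $X=3/16$. These are the exponents which
Ref.~\cite{sp} obtained separately for $t\ne0$ and $t=0$, and their appearance is
a check of Eq.~(\ref{vzero}). The discontinuity at $t=0$ is explained by the
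window $\omega-\epsilon\lesssim\kappa$, which closes as $t\to0$. The amplitude of
the edge is $CB\kappa^{-1/8}/\sqrt\pi$ and varies as $|t\sin p|^{-1/4}$. Since
$\Phi$ is analytic, the scaling regime contains only one singular line. The second
branch, which is present for $J\ll t$ \cite{sp,penc}, is absent.

\subsection{Logarithmic corrections}
\label{logsec}

These formulas hold as written for an isotropic chain whose marginal bulk coupling
is tuned to zero, for instance by a second neighbor exchange. In the nearest
neighbor chain this coupling decreases as the inverse logarithm of the scale.
Affleck and Qin \cite{aq} showed that it multiplies the correlator of the lowest
boundary operator of spin $S$ by $(\ln\tau)^{S(S+1)}$. The operator
$a^\dagger_\sigma$ has $S=1/2$, so at energy $\omega$ the amplitude becomes
$z\propto\ln^{3/4}(J/\omega)$. Evaluating $z$ at the crossover scale gives
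\begin{equation}
\kappa\propto\frac{t^2}J\sin^2p\;\ln^{3/2}\frac J\kappa ,\qquad
\epsilon(p)-\epsilon_s\simeq-\frac\kappa{5\pi}\ln\frac J\kappa .
\end{equation}
The second relation follows by keeping the running amplitude inside the
logarithmic integral in Eq.~(\ref{e0}). The constant $C$ likewise becomes a slowly
varying function of $\kappa$. At fixed $\kappa\tau$ the function $F$ is unchanged,
up to relative corrections of order $1/\ln(J/\kappa)$.

\section{The top of the band}
\label{zerosec}

In zero field the coupling $\lambda$ vanishes at $p=0$ and $p=\pi$. This is a
consequence of symmetry and holds to all orders in $t$. At these momenta
Eq.~(\ref{hp}) is invariant under spin reversal and under reflection about the
hole, which exchanges $T$ and $T^\dagger$.

For $K<1$ there are four boundary operators, besides the identity, which conserve
$S^z$ and have dimension at most one. The operator $\sin(\theta/2)$ represents
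$i(T-T^\dagger)$ and is odd under reflection. The operator $\cos(\theta/2)$
represents the difference between the up and down transfer terms of
Eq.~(\ref{hp}), and is odd under spin reversal. So are the spin densities at the
two open ends. All four are therefore forbidden.

The static fixed point is then stable at these momenta, and it attracts a whole
interval $0\le t/J<(t/J)_c$. In this interval the threshold exponent of the
isotropic chain is
\begin{equation}
X=\frac3{16}\quad{\rm at}\ p=0,\pi ,\qquad X=\frac14\quad{\rm at\ nearby\ momenta}.
\end{equation}
This corrects the conclusion of Ref.~\cite{sp} that $t=0$ is the only exception
to $X=1/4$. Near $p=0$ the only relevant perturbation is $\sin(\theta/2)$, with a
coefficient linear in $p$. The line shape (\ref{shape}) therefore also holds at
finite $t/J$ in this interval, with $\kappa\propto p^2$ up to logarithms. The same
is true near $p=\pi$.

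An independent argument suggests that the interval is large. At $J=2t$ and
$\Delta=1$ the operator $\sum_xc_{x\sigma}$ generates a supersymmetry \cite{bbo}.
The hole at $p=0$ is then a sharp particle of spin $1/2$. Let $J=2t+\delta J$, and
give the undoped chain a small magnetization $m$ per site. The exchange term on a
bond is a constant minus the singlet projector, whose average is
$\ln2+O(m^2)$, and a singlet contains exactly one up spin. Hence the first order
energy of the state $\sum_xc_{x\uparrow}|\Psi\rangle$, relative to that of
$|\Psi\rangle$, is $\delta J\ln2/(\frac12+m)$ plus a constant. Its linear part is
$8\ln2\;\delta J\,s^zm$, where $s^z=-1/2$ is the spin of the hole.

For $J>2t$ this is an antiferromagnetic Kondo coupling. By parity it is the same
for right and left moving spin currents. Such a particle flows to the two channel
Kondo fixed point \cite{lam08}, which has $X=3/16$ and a relevant channel
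asymmetry of dimension $1/2$ \cite{al,ek}. These are the same data that we found
at small $t$. We conjecture that Eq.~(\ref{shape}) holds near $p=0$ for all
$J>2t$, but we have not established it at intermediate couplings.

\section{Summary and discussion}
\label{endsec}

We have shown that a heavy hole in a gapless antiferromagnetic chain is described
by a boundary sine-Gordon model, in which the momentum sets either the strength or
the phase of the potential. For $t\ll J$ this determines the quantities left open
in Eq.~(\ref{spform}).
\begin{itemize}
\item[1)] In zero field the band is proportional to $-|t\sin p|^{4K/(4K-1)}$, with
logarithms at the isotropic point. For the $XY$ chain its coefficient is known,
Eq.~(\ref{bandxy}).
\item[2)] In a field the band is a narrow cosine and the edge exponent is an
explicit quadratic function of momentum, Eqs.~(\ref{bandh}) and (\ref{exph}).
\item[3)] For the Heisenberg chain the low energy spectra at all momenta collapse
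onto one function, given by Eqs.~(\ref{fred}) and (\ref{shape}). The edge
amplitude is related to that of the static vacancy by the universal number $B$.
For the other chains the Green function is the convergent series (\ref{gas}).
\item[4)] At $p=0$ and $p=\pi$ the exponent of the isotropic chain is $3/16$ over
a finite range of $t/J$.
\end{itemize}

Two limitations remain. We have computed $z$ only for the $XY$ chain in zero
field; in the other cases it is one static overlap, which sets the energy scale.
The regime $t\ll J$ is also not that of the cuprate chains. It could be reached in
quantum simulators, where $J/t$ can in principle be tuned freely and single hole
spectra can be measured \cite{bohrdt}.

\appendix
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\section{Overlaps in the fermion model}
\label{overapp}

We consider $H_F$ for arbitrary $0<k_1<\dots<k_{\cal N}$ and $b_j\ne0$. Let $\Pi$
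be the fermion parity and set $\tilde\psi_j=i\Pi\psi_j$. These are canonical
fermions which anticommute with $\Pi$, and
\begin{equation}
H_F=\sum_jk_j\tilde\psi_j^\dagger\tilde\psi_j
-i\Pi\sum_jb_j(\tilde\psi_j+\tilde\psi_j^\dagger)
\end{equation}
is quadratic in $2{\cal N}+1$ Majorana operators. The normalized solutions of
$[H_F,\phi_\xi]=-\xi\phi_\xi$ with $\xi\ne0$ are
\begin{equation}
\phi_\xi=\sqrt{\frac2{\xi f'(\xi)}}\left[\frac i2\Pi+\sum_jb_j
\Big(\frac{\tilde\psi_j}{\xi-k_j}+\frac{\tilde\psi^\dagger_j}{\xi+k_j}\Big)\right],
\label{modes}
\end{equation}
where $\xi=\pm\omega_n$ is a zero of
\begin{equation}
f(\xi)=1-\sum_j\frac{4b_j^2}{\xi^2-k_j^2}=\frac{\prod_n(\xi^2-\omega_n^2)}{\prod_j(\xi^2-k_j^2)} .
\label{secular}
\end{equation}
The trace of $H_F$ fixes the ground state energy,
\begin{equation}
E_0=\frac12\sum_n(k_n-\omega_n)=-\int_0^\infty\frac{dq}{2\pi}\ln f(iq).
\label{e0app}
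\end{equation}

An eigenstate $|S\rangle$ is labeled by a set $S$ of occupied modes and has energy
$E_0+\sum_{n\in S}\omega_n$. It is annihilated by the operators $\phi_{\xi_n}$,
with $\xi_n=-\omega_n$ for $n\in S$ and $\xi_n=\omega_n$ otherwise. Its weight in
the vacuum is given by Onishi's formula \cite{onishi},
\begin{equation}
P_S=|\langle S|0\rangle|^2=\left|\det\{\phi_{\xi_n},\tilde\psi_j^\dagger\}\right|
=\left|\det\frac{\sqrt2\,b_j}{\sqrt{\omega_nf'(\omega_n)}\,(\xi_n-k_j)}\right| .
\label{onishi}
\end{equation}
The formula holds for an odd number of Majorana operators as well. Both sides are
moduli of the highest weight matrix element of the same rotation, in the
representation of $SO(2{\cal N}+1)$ with highest weight $(1,\dots,1)$. On the left
this representation is realized in the square of the spinor, and on the right in
the ${\cal N}$th exterior power of the vector.

Let $U=\prod_{n,j}|\omega_n^2-k_j^2|$. The residues and derivatives of
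Eq.~(\ref{secular}) give
\begin{equation}
\prod_j4b_j^2=\frac U{\prod_{j<l}(k_j^2-k_l^2)^2},\qquad
\prod_n\omega_nf'(\omega_n)=\frac{\prod_n2\omega_n^2\prod_{n<m}(\omega_n^2-\omega_m^2)^2}U .
\end{equation}
Inserting these and the Cauchy determinant in Eq.~(\ref{onishi}), we get
\begin{equation}
P_S=\frac{\prod_{n,j}|\xi_n+k_j|}
{\prod_n2\omega_n\;\prod_{n<m}|\xi_n+\xi_m|\;\prod_{j<l}(k_j+k_l)} .
\label{ps}
\end{equation}
Dividing by the weight $P_0$ of the ground state gives
\begin{equation}
\frac{P_S}{P_0}=\prod_{n\in S}w_n\prod_{n<m\in S}
\Big(\frac{\omega_n-\omega_m}{\omega_n+\omega_m}\Big)^2,\qquad
w_n=\frac{Y(\omega_n)^2}{2\omega_nf'(\omega_n)},
\label{ratio}
\end{equation}
where
\begin{equation}
Y(\omega)=\prod_n\frac{\omega+\omega_n}{\omega+k_n}
=\exp\left[\int_0^\infty\frac{dq}\pi\,\frac{\omega\,\ln f(iq)}{\omega^2+q^2}\right].
\label{ydef}
\end{equation}

The same formula gives the overlap of Section \ref{xysec}. The added site couples
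with equal strength, which we call $\sqrt2\,b_j$, to the levels $\pm k_j$ of the
shorter chain. The nonzero levels of the longer chain then solve $f(\xi)=0$. The
normalized eigenvector of energy $-\omega_n$ has the component
$\sqrt2\,b_j/[\sqrt{\omega_nf'(\omega_n)}\,(k_j-\omega_n)]$ on the level $-k_j$.
The overlap of the two Fermi seas is therefore the determinant in
Eq.~(\ref{onishi}) for empty $S$. It equals $P_0$, evaluated with the levels
(\ref{xylevels}).

\section{Asymptotics of the ground state weight}
\label{asymapp}

From Eq.~(\ref{ps}),
\begin{equation}
P_0^2=\frac{\prod_{n,j}(\omega_n+k_j)^2}{\prod_{n,m}(\omega_n+\omega_m)\prod_{j,l}(k_j+k_l)}
\prod_n\frac{k_n}{\omega_n}.
\end{equation}
We write each logarithm as $\ln a=\int_0^\infty(e^{-s}-e^{-as})\,ds/s$ and obtain
\begin{equation}
\ln P_0=\frac12\int_0^\infty\frac{ds}s\Big[I(s)^2-\frac14\Big],\qquad
I(s)=\frac12-\sum_n\left(e^{-k_ns}-e^{-\omega_ns}\right).
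\end{equation}

In both applications the lowest levels are $k_n\simeq(n-\frac12)d$ and
$\omega_n\simeq nd$. Near energy $E$ the shift $\omega_n-k_n$ is a fraction
$\alpha(E)/\pi$ of the local level spacing, where $\alpha$ decreases from $\pi/2$
to $0$. As $d\to0$ there are two overlapping regimes:
\begin{equation}
I(s)\to\int_0^{\pi/2}\frac{d\alpha}\pi\,e^{-E(\alpha)s}\quad(sd\ll1),\qquad
I(s)\to\frac12\tanh\frac{sd}4\quad(sd\ {\rm fixed}).
\end{equation}
The first follows by turning the sum into an integral and integrating by parts,
and the second by summing two geometric series. Both expressions are small in the
overlap, so their contributions to the integral of $I^2$ add.

The first regime contributes $-\frac14(\gamma_E+\ln s_0)-{\cal E}$, where $s_0\to0$
is the lower limit of integration and
\begin{equation}
{\cal E}=\frac1{\pi^2}\int_0^{\pi/2}\!\!\int_0^{\pi/2}\ln[E(\alpha)+E(\alpha')]\,d\alpha\,d\alpha' .
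\end{equation}
For the second we use, at large $b$,
\begin{equation}
\int_0^b\tanh^2q\,\frac{dq}q\simeq\ln b+\gamma_E+\frac73\ln2+12\zeta'(-1).
\end{equation}
This follows by expanding
$\int_0^\infty q^{a-1}{\rm sech}^2q\,dq=2^{2-a}(1-2^{2-a})\Gamma(a)\zeta(a-1)$
about $a=0$. The limits of integration cancel against the term $-1/4$, and
\begin{equation}
P_0\simeq2^{1/24}\,e^{3\zeta'(-1)/2}\,d^{1/8}\,e^{-{\cal E}/2}.
\label{p0}
\end{equation}

The integral ${\cal E}$ is evaluated with the series
$\ln(2\sin\frac a2)=-\sum_n\cos(na)/n$ and
$\ln(2\cos\frac a2)=-\sum_n(-1)^n\cos(na)/n$. Only odd $n$ survive, and
$\sum_{n\,{\rm odd}}n^{-3}=7\zeta(3)/8$.

For the $XY$ chain, Eq.~(\ref{xylevels}) gives $d=2\pi/N$ and $E=2\cos\alpha$.
Then ${\cal E}=7\zeta(3)/4\pi^2$, and Eq.~(\ref{p0}) becomes Eq.~(\ref{zxy}).

For the model (\ref{hf}) with ${\cal N}\to\infty$ we have
\begin{equation}
f(\xi)=1+\frac\kappa\xi\tan\frac{\pi\xi}d,\qquad
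\omega_n=d\Big(n-\frac1\pi\arctan\frac{\omega_n}\kappa\Big).
\label{fcont}
\end{equation}
Hence $E=\kappa\cot\alpha$ and ${\cal E}=\frac14\ln(2\kappa)+7\zeta(3)/8\pi^2$.
This gives
\begin{equation}
P_0\simeq B\,(d/\kappa)^{1/8},
\label{p0iso}
\end{equation}
with the constant $B$ of Eq.~(\ref{bconst}).

\section{The continuum limit}
\label{contapp}

The products in Eq.~(\ref{ratio}) are the principal minors of the Cauchy matrix
$2(\omega_nw_n\omega_mw_m)^{1/2}/(\omega_n+\omega_m)$. Summing over $S$, and
writing $1/(\omega_n+\omega_m)$ as an integral, we find
\begin{equation}
e^{E_0\tau}\langle0|e^{-\tau H_F}|0\rangle=P_0\det(1+{\cal H}),\qquad
{\cal H}(\nu,\nu')=\tau\sum_n2\omega_nw_n\,e^{-\omega_n\tau(\nu+\nu'+1)} .
\label{hankel}
\end{equation}
From Eq.~(\ref{fcont}),
\begin{equation}
w_n=\frac{\kappa d\;Y(\omega_n)^2}{2[\pi(\kappa^2+\omega_n^2)+\kappa d]},\qquad
f(iq)=1+\frac\kappa q\tanh\frac{\pi q}d .
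\label{wn}
\end{equation}
For $d\to0$, differentiation of Eq.~(\ref{ydef}) with respect to $a=\kappa/\omega$
gives $\partial_a\ln Y=(a/2-\pi^{-1}\ln a)/(1+a^2)$, with $Y=1$ at $a=0$. We
integrate this, using the invariance of $\int_0^a\ln q\,dq/(1+q^2)$ under
$a\to1/a$. The result is
\begin{equation}
2\omega_nw_n\to\frac d\pi\,R(\omega_n/\kappa),
\end{equation}
with $R$ defined in Eq.~(\ref{rdef}).

Since $R(0)=1$, the determinant diverges as $d\to0$. We remove the divergence by
comparing with the case $\kappa=\infty$ at the same $d$. There $\omega_n=nd$ and
$Y(\omega_n)=\sqrt{\kappa/d}\;\Gamma(n+\frac12)/n!$, so that
$w_n=\Gamma(n+\frac12)^2/(2\pi\,n!^2)$. The sum over $S$ with these weights is the
normalization of Borodin's measure on strict partitions (Ref.~\cite{petrov},
Sections 1.1 and 1.2, with parameters $\nu=0$ and $\xi=e^{-d\tau}$):
\begin{equation}
\det(1+{\cal H}_\infty)=(1-e^{-d\tau})^{-1/8}.
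\label{borodin}
\end{equation}
It is also the correlator of an operator of dimension $1/16$ on a strip. We now
write
\begin{equation}
\det(1+{\cal H})=\det(1+{\cal H}_\infty)\,
\det\left[1+(1+{\cal H}_\infty)^{-1}({\cal H}-{\cal H}_\infty)\right].
\end{equation}

As $d\to0$ the positive operator ${\cal H}_\infty$ converges strongly to
${\cal C}$, and so does its resolvent to that of ${\cal C}$. The $n$th term of
${\cal H}_\infty$ has rank one and trace of order $e^{-nd\tau}/n$. By
Eqs.~(\ref{ydef}), (\ref{fcont}) and (\ref{wn}), it differs from the $n$th term of
${\cal H}$ by a relative amount of order $y\ln(1/y)$ when $y=nd/\kappa$ is small.
The difference is thus a Riemann sum with an integrable bound, and it converges
to ${\cal D}_{\kappa\tau}$ in trace norm. The powers of $d$ in Eqs.~(\ref{p0iso})
and (\ref{borodin}) cancel, and Eq.~(\ref{fred}) follows.

Finally, $R(y)-1\simeq(2/\pi)\,y\,(1-\ln y)$ at small $y$. Hence, in trace norm,
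\begin{equation}
{\cal D}_x=\frac{2\ln x}{\pi x}\,{\cal C}'+O(1/x),\qquad
{\cal C}'(\nu,\nu')=\frac1{\pi(\nu+\nu'+1)^2}.
\end{equation}
The logarithmic derivative of Eq.~(\ref{borodin}) with respect to $\tau$ gives,
for $d\to0$, ${\rm tr}\,[(1+{\cal C})^{-1}{\cal C}']=1/8$. This yields
Eq.~(\ref{largex}).

\begin{thebibliography}{99}
\bibitem{sp} S. Sorella and A. Parola, Phys. Rev. Lett. {\bf76}, 4604 (1996);
Phys. Rev. B {\bf57}, 6444 (1998), cond-mat/9709146.
\bibitem{isg} A. Imambekov, T. L. Schmidt and L. I. Glazman, Rev. Mod. Phys.
{\bf84}, 1253 (2012).
\bibitem{essler} F. H. L. Essler, Phys. Rev. B {\bf81}, 205120 (2010).
\bibitem{penc} K. Penc, K. Hallberg, F. Mila and H. Shiba, cond-mat/9512152 and
cond-mat/9701051.
\bibitem{mfg} K. A. Matveev, A. Furusaki and L. I. Glazman, Phys. Rev. B {\bf76},
155440 (2007).
\bibitem{kato} Y. Kato, cond-mat/9806202.
\bibitem{et} F. H. L. Essler and A. M. Tsvelik, Phys. Rev. B {\bf65}, 115117 (2002).
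\bibitem{brunner} M. Brunner, F. F. Assaad and A. Muramatsu, cond-mat/9904150.
\bibitem{qmc} {\it Single-hole spectral functions in one-dimensional quantum
magnets with different ground states}, arXiv:2511.20447.
\bibitem{gaowu} Y. Gao and J. Wu, arXiv:2603.24453.
\bibitem{smakov} J. \v{S}makov, A. L. Chernyshev and S. R. White, cond-mat/0702213.
\bibitem{castella} H. Castella, cond-mat/9609247.
\bibitem{kondo} J. Kondo, Physica B+C {\bf125}, 279 (1984).
\bibitem{schmid} A. Schmid, Phys. Rev. Lett. {\bf51}, 1506 (1983); F. Guinea,
V. Hakim and A. Muramatsu, Phys. Rev. Lett. {\bf54}, 263 (1985).
\bibitem{cnf} A. H. Castro Neto and M. P. A. Fisher, Phys. Rev. B {\bf53}, 9713 (1996).
\bibitem{ea} S. Eggert and I. Affleck, Phys. Rev. B {\bf46}, 10866 (1992).
\bibitem{zhu} Z. Zhu, Q.-R. Wang, D. N. Sheng and Z.-Y. Weng, arXiv:1510.07634.
\bibitem{al} I. Affleck and A. W. W. Ludwig, J. Phys. A {\bf27}, 5375 (1994).
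\bibitem{fls} P. Fendley, A. W. W. Ludwig and H. Saleur, Phys. Rev. B {\bf52}, 8934
(1995); V. V. Bazhanov, S. L. Lukyanov and A. B. Zamolodchikov, hep-th/9604044.
\bibitem{flzz} V. Fateev, S. Lukyanov, A. Zamolodchikov and Al. Zamolodchikov,
hep-th/9702190. Their parameters are $\beta^2=g$ and $2\mu_B=|\lambda|$.
Equation (\ref{eb}) is the integral over $\mu_B$ of the exact expectation value of
the perturbing operator quoted there.
\bibitem{kf} C. L. Kane and M. P. A. Fisher, Phys. Rev. B {\bf46}, 15233 (1992).
\bibitem{zcg} M. B. Zvonarev, V. V. Cheianov and T. Giamarchi, Phys. Rev. Lett.
{\bf99}, 240404 (2007).
\bibitem{lam09} A. Lamacraft, Phys. Rev. B {\bf79}, 241105 (2009).
\bibitem{ls} F. Lesage and H. Saleur, cond-mat/9712019 and hep-th/9801089.
\bibitem{vasseur} R. Vasseur, K. Trinh, S. Haas and H. Saleur, arXiv:1303.6655;
R. Vasseur, J. P. Dahlhaus and J. E. Moore, arXiv:1405.5865.
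\bibitem{keg} A. Komnik, R. Egger and A. O. Gogolin, Phys. Rev. B {\bf56}, 1153
(1997); A. Furusaki, Phys. Rev. B {\bf56}, 9352 (1997).
\bibitem{aq} I. Affleck and S. Qin, J. Phys. A {\bf32}, 7815 (1999),
cond-mat/9907284, Section IV.
\bibitem{bbo} P.-A. Bares, G. Blatter and M. Ogata, Phys. Rev. B {\bf44}, 130 (1991).
\bibitem{lam08} A. Lamacraft, Phys. Rev. Lett. {\bf101}, 225301 (2008).
\bibitem{ek} V. J. Emery and S. Kivelson, Phys. Rev. B {\bf46}, 10812 (1992).
\bibitem{bohrdt} A. Bohrdt, D. Greif, E. Demler, M. Knap and F. Grusdt,
arXiv:1710.08925.
\bibitem{onishi} N. Onishi and S. Yoshida, Nucl. Phys. {\bf80}, 367 (1966).
\bibitem{petrov} L. Petrov, arXiv:1002.2714; the measure is due to A. Borodin,
J. Math. Sci. {\bf96}, 3472 (1999).
\end{thebibliography}
\end{document}
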